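# On the Exact Rate of Noise Amplification in the Analysis Cosparse Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal that lies in a union of low-dimensional subspaces is determined by very few linear measurements. In the cosparse analysis model this economy has a price: Giryes, Plan and Vershynin showed, by packing the signal set, that every estimator then amplifies noise exponentially.

What is the true rate of amplification, and can a carefully designed measurement matrix do better than a random one? Consider a Gaussian analysis operator on $\mathbb R^d$ whose signal set consists of $N$ subspaces of dimension $b$. For $2b\le m\le d^{1/9}$ measurements and a wide range of redundancies, we prove that the best matrix and the best estimator amplify noise by the factor $N^{(2+o(1))/(m-2b+1)}$. The exponent is at least twice what the packing argument can give, and a random matrix attains it. For the two-dimensional finite difference operator we show that the factor is $\sqrt d\,\exp(\Theta(d/(m-2b+2)))$, from the injectivity threshold up to $m=d$.

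## 1 Introduction

Compressed sensing rests on the observation that structure can take the place of data. A sparse vector, for instance, can be recovered stably from a number of measurements that exceeds its sparsity by only a logarithmic factor [1, 2].

We study the recovery of a signal $x$, known to lie in a cone $K\subset\mathbb R^d$, from
$$y=Ax+z,\qquad A\in\mathbb R^{m\times d},\quad \|A\|\le1,\quad z\sim\mathcal N(0,\sigma^2\,\mathrm{Id}).$$
The smallest worst-case errors, for a given matrix and for the best matrix, are
$$R(A)=\inf_{\hat x}\sup_{x\in K}\mathbb E\|\hat x(y)-x\|_2,\qquad R_m(K)=\inf_{\|A\|\le1}R(A).$$

Suppose that $K$ is a union of $N$ subspaces of dimension $b$. Then $2b$ generic noiseless measurements determine $x$ [3], while on the order of $b+\log N$ random measurements embed $K$ with bounded distortion [4, 5]. This paper concerns the error between these two thresholds, in a model where they are very far apart.

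### 1.1 The Cosparse Analysis Model

The cosparse model [6] describes a signal by the zeros of $\Omega x$, where $\Omega\in\mathbb R^{p\times d}$ is a given analysis operator. For $\Lambda\subset[p]$, let $\Omega_\Lambda$ consist of the rows indexed by $\Lambda$, and set
$$V_\Lambda=\ker\Omega_\Lambda,\qquad K_b=\bigcup_{\dim V_\Lambda=b}V_\Lambda .$$

We consider two operators. The first, 2D-DIF, acts on $\sqrt d\times\sqrt d$ images and lists the $2d$ differences between horizontally and vertically adjacent pixels, with periodic boundary. Here $K_b$ consists of the images that are constant on each piece of some partition into $b$ connected pieces. The second is a standard Gaussian matrix, that is, one with independent $\mathcal N(0,1)$ entries. Here $K_b$ is almost surely the union of the $\binom p{d-b}$ subspaces $V_\Lambda$ with $|\Lambda|=d-b$.

Much of the literature gives conditions under which $\ell_1$-minimization recovers a cosparse signal [7, 8, 9]. The strongest lower bounds that we know for arbitrary matrices and estimators are those of Giryes, Plan and Vershynin [10] (see also [11]). For 2D-DIF and for Gaussian $\Omega$, respectively, they read
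$$R_m(K_2)\ge c\sigma e^{cd/m},\qquad R_m(K_1)\ge c\sigma\exp\Big(\frac{d-1}{8m}\Big(1-\frac{d-2}p\Big)\Big).\tag{1.1}$$
Here and below, $c$ and $C$ denote positive absolute constants.

Both bounds follow from the inequality $R(A)\ge\delta\sigma|\mathcal X|^{1/m}/32$, proved in [10] for every $\delta$-separated subset $\mathcal X$ of $K$ in the unit ball. Such a subset has at most $N(4/\delta)^b$ points, so for $m\ge b$ this inequality never gives more than $\sigma N^{1/m}$. A union bound for a random matrix, on the other hand, pays for all $N^2$ *pairs* of subspaces. One may therefore ask whether a matrix tailored to $\Omega$ can avoid paying for pairs.

### 1.2 Our Contribution

We replace both bounds in (1.1) by two-sided estimates and allow a general dimension $b$. For Gaussian $\Omega$ and few measurements, we show that every matrix pays for pairs.

**Theorem 1.1.** *Let $\Omega$ be the 2D-DIF operator, with $d\ge64$ a square. Let $2\le b\le d/(40\log d)$ and $m\le d$, and put $r=m-2b+2$. If $r\le0$, then $R_m(K_b)=\infty$. Otherwise*
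$$c\,\sigma\sqrt d\;e^{d/(240r)}\le R_m(K_b)\le C\sigma\sqrt d\;e^{4d/r}.$$

The next theorem is our main result.

**Theorem 1.2.** *Let $d$ exceed a sufficiently large absolute constant, and let $\Omega\in\mathbb R^{p\times d}$ be standard Gaussian with $d+d/\log d\le p\le d^{10}$. Let $b\ge1$ and $2b\le m\le d^{1/9}$, and put $N=\binom p{d-b}$ and $r=m-2b+1$. With probability at least $1-e^{-d}$,*
$$\sigma N^{(2-1/\log d)/r}\le R_m(K_b)\le\sigma N^{(2+1/\log d)/r}.$$

The lower bound holds for all matrices at once, including those chosen after seeing $\Omega$. The upper bound comes from a normalized Gaussian matrix. For example, when $p=2d$ and $b=1$, the bound (1.1) is of order $\sigma e^{d/(16m)}\approx\sigma\,1.06^{d/m}$, whereas
$$R_m(K_1)=\sigma\,16^{(1+o(1))d/(m-1)}.$$
As $p/d$ grows, the exponent in (1.1) stays below $d/(8m)$, while the true exponent grows like $2d\log(p/d)/(m-1)$.

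For $m>d^{1/9}$ we do not find the exact exponent. A simpler argument locates it within a factor of about two.

**Theorem 1.3.** *Fix $\rho>1$ and $0<\eta<1$. Let $\Omega$ be standard Gaussian with $p=\lceil\rho d\rceil$, and put $N=\binom p{d-1}$. There is $c_{\rho,\eta}>0$ such that, for large $d$, with probability at least $1-e^{-d}$,*
$$c_{\rho,\eta}\,\sigma\sqrt d\;N^{(1-\eta)/m}\le R_m(K_1)\le C\sigma\sqrt d\;N^{2/(m-1)}\qquad\text{for all }2\le m\le d.$$

The upper bounds use a union bound over pairs of subspaces, as in [4]. The lower bounds in Theorems 1.1 and 1.3 refine the method of [10]. The lower bound in Theorem 1.2 needs a different argument. The closest work in technique concerns the least singular value over all square row submatrices of a random matrix [12, 13]. In particular, [13] amplifies a success probability with a linear number of independent rows. We must also survive a union bound over all matrices $A$, so we extract from $\Omega$ many more than $d$ independent trials.

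### 1.3 Organization

Section 2 treats the two operators in turn, converts the geometric statements into error bounds, and deduces the theorems. Section 3 discusses what remains open.

## 2 Proofs of Theorems 1.1, 1.2 and 1.3

The lower bounds come from *collisions*, by which we mean distant signals with nearly equal measurements. We quantify them by
$$\kappa(A)=\inf_{x\ne x'\in K}\frac{\|A(x-x')\|_2}{\|x-x'\|_2}.$$
Note that $|\kappa(A)-\kappa(A')|\le\|A-A'\|$.

We write $B^n$ for the Euclidean unit ball and $s_{\min}$ for the least singular value. Two standard facts [14] are used without further comment. The unit ball of an $n$-dimensional normed space has an $\varepsilon$-net of size at most $(3/\varepsilon)^n$ for $0<\varepsilon\le3$. An $n\times k$ standard Gaussian matrix has norm above $\sqrt n+\sqrt k+u$ with probability at most $e^{-u^2/2}$. We also need two known lemmas.

**Lemma 2.1** (Chen and Dongarra [15, proof of Lemma 4.1]). *Let $G$ be an $n\times k$ standard Gaussian matrix with $n\ge k\ge2$, and put $r=n-k+1$. For $u>0$,*
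$$\mathbb P\{s_{\min}(G)\le u\}\le\frac{(u\sqrt n)^r}{r!}\le\Big(\frac{eu\sqrt n}r\Big)^r.$$

**Lemma 2.2** (Maximal volume). *An $n\times k$ matrix $X$ of rank $k$ has a $k\times k$ row submatrix $X_I$ such that the entries of $XX_I^{-1}$ lie in $[-1,1]$. In particular, $s_{\min}(X_I)\ge s_{\min}(X)/n$.*

*Proof.* Choose $I$ to maximize $|\det X_I|$ and apply Cramer's rule. Then $\|XX_I^{-1}\|\le n$, which gives the second claim. ∎

### 2.1 Collisions when $\Omega$ is the finite difference operator

In this subsection the assumptions of Theorem 1.1 hold and $K=K_b$. We adapt the construction of [10], which colors pixels freely between two fixed connected regions. Our packing remains separated after rescaling its points and factoring out a subspace.

**Lemma 2.3** (Packing modulo a subspace). *There are points $x_1,\dots,x_M\in K\cap B^d$, with $M\ge e^{d/40}$, and a subspace $W$ of dimension $2b-3$ such that, for $i\ne j$:*

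1. *$\operatorname{span}(x_i,x_j)+W\subset K-K$;*
2. *$\|\alpha x_i-\beta x_j-w\|_2\ge c\max(|\alpha|,|\beta|)$ for all $\alpha,\beta\in\mathbb R$ and $w\in W$.*

*Proof.* Let $n=\sqrt d$. Put the first row of the image in a set $P$ and the last row in a set $P'$. In the other rows, assign the columns congruent to $1$ modulo $4$ to $P$, and those congruent to $3$ to $P'$. If $n$ is even, column $n$ goes with column $n-1$.

The sets $P$ and $P'$ are connected and have at least $cd$ pixels each. At least $(n-2)^2/2\ge d/4$ pixels remain, and each is adjacent to both sets. Split these pixels into $F_0,F_1,F_2$ with $|F_1|=|F_2|=b-2$. Then $|F_0|\ge d/5$.

By Hoeffding's inequality, a Hamming ball of radius $|F_0|/4$ contains at most a fraction $e^{-|F_0|/8}$ of the subsets of $F_0$. A greedy choice therefore gives $M\ge e^{d/40}$ sets $S_i\subset F_0$ with $|S_i\triangle S_j|\ge d/20$ for $i\neq j$. Let $x_i=d^{-1/2}\mathbf 1_{P\cup S_i}$.

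For $k=1,2$, let $W_k$ be spanned by the constant image and the images supported on $F_k$. Put $W=W_1+W_2$, which has dimension $2b-3$. An image in $\mathbb Rx_i+W_k$ is constant on each of $b$ connected pieces: the set $P\cup S_i$, the single pixels of $F_k$, and the rest. It thus lies in $K$, which proves the first claim.

For some $\gamma$, the image $\sqrt d(\alpha x_i-\beta x_j-w)$ takes the values $\gamma$, $\gamma+\alpha-\beta$, $\gamma+\alpha$ and $\gamma-\beta$ on $P'$, $P$, $S_i\setminus S_j$ and $S_j\setminus S_i$, respectively. The first two sets and at least one of the last two have at least $cd$ pixels. This proves the second claim. ∎

**Lemma 2.4.** *Let $\|A\|\le1$. If $r\le0$, then $\kappa(A)=0$. Otherwise $\kappa(A)\le Ce^{-d/(40r)}$.*

*Proof.* Suppose that $\kappa(A)>0$. By Lemma 2.3, $A$ is injective on each space $\operatorname{span}(x_i,x_j)+W$. These spaces have dimension $2b-1$, so $r\ge1$.

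Let $\Pi$ be the orthogonal projection onto $(AW)^\perp$, which has dimension $r+1$. Put $\alpha_i=1/\|\Pi Ax_i\|_2\ge1$. The $M$ points $\alpha_i\Pi Ax_i$ lie on an $r$-dimensional unit sphere, so by comparison of areas two of them are within $CM^{-1/r}$ of each other. For this pair and a suitable $w\in W$, the vector $v=\alpha_ix_i-\alpha_jx_j-w$ satisfies $\|Av\|_2\le CM^{-1/r}$. Lemma 2.3 gives $v\in K-K$ and $\|v\|_2\ge c$. ∎

### 2.2 Gaussian $\Omega$

Among $M$ points of an interval, the pigeonhole principle finds two at distance about $1/M$. If the points are random, the birthday paradox finds two at distance about $1/M^2$. We first prove a birthday bound for random subspaces. It requires only that any four of them have a nondegenerate joint law.

**Lemma 2.5** (Birthday bound). *Let $m\ge2b\ge2$, $q=m-b$ and $r=m-2b+1$. Let $0<\theta\le1/(8m^3)$ and $M\ge\theta^{-6m^4}$. Let $Y_1,\dots,Y_M$ be jointly Gaussian $q\times m$ matrices such that*

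- *every entry has standard deviation and absolute mean at most $1/\theta$;*
- *the entries of any four of the matrices have joint covariance $\succeq\theta^2\,\mathrm{Id}$.*

*With probability at least $1-\theta^{m^2}$, there are $i\ne j$, $v\in\ker Y_i$ and $v'\in\ker Y_j$ with*
$$\|v\|_2\ge1,\qquad\|v-v'\|_2\le\varepsilon:=\big(M^2\theta^{6m^4}\big)^{-1/r}.$$

*Proof.* Put $D=bq\le m^2/4$ and $\delta=\theta^{6m^2}$. Then $M\ge\delta^{-m^2}$ and $\varepsilon^r=M^{-2}\delta^{-m^2}\le1$. We find many collisions at the scale $\delta$ by pigeonholing, and pass to the scale $\varepsilon$ by a second moment estimate.

*Step 1: coordinates.* For a set $I$ of $q$ columns, let $Y_i^I$ be the corresponding square block of $Y_i$. It is almost surely invertible. Define
$$Z_i=-(Y_i^I)^{-1}Y_i^{I^c}\in\mathbb R^{q\times b},\qquad\Delta_{ij}=Z_i-Z_j.$$
After reordering coordinates, $\ker Y_i=\{(u,Z_iu):u\in\mathbb R^b\}$. It therefore suffices to find $I$ and $i<j$ with $s_{\min}(\Delta_{ij})\le\varepsilon$.

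Let $Q=[-\delta,\delta]^{q\times b}$ and $Q_\varepsilon=\{\Delta\in Q:s_{\min}(\Delta)\le\varepsilon\}$. Their volumes satisfy
$$|Q_\varepsilon|\ge\varepsilon^r|Q|.\tag{2.1}$$
To see this, take $\Delta$ uniform in $Q$, and choose from its first $b-1$ rows a unit vector $u$ orthogonal to them. Given these rows, the other $r$ coordinates of $\Delta u$ are independent. Each has a symmetric unimodal density supported in $[-\delta\sqrt b,\delta\sqrt b]$. Each is therefore at most $\varepsilon/\sqrt r$ in absolute value with probability at least $\min\{1,\varepsilon/(\delta\sqrt{br})\}\ge\varepsilon$.

Now set
$$\psi=\frac{\mathbf 1_Q}{|Q|}-\frac{\mathbf 1_{Q_\varepsilon}}{|Q_\varepsilon|},\qquad X_I=\frac1{M^2}\sum_{i<j}\psi(\Delta_{ij}).$$
We have $\int\psi=0$, $\int|\psi|\le2$ and $\int\psi^2\le1/|Q_\varepsilon|$.

*Step 2: if there is no collision, some $X_I$ is large.* Apply Lemma 2.2 to each $Y_i^{\mathsf T}$. For some $I$, there are $M_1\ge2^{-m}M$ indices $i$ with $Z_i\in[-1,1]^D$. Divide this cube into at most $(3/\delta)^D$ cubes of side at most $\delta$. Since $M_1\ge2(3/\delta)^D$, the Cauchy–Schwarz inequality gives at least $\frac14M_1^2(\delta/3)^D$ pairs $i<j$ that share a small cube. These pairs have $\Delta_{ij}\in Q$. If no $\Delta_{ij}$ lies in $Q_\varepsilon$, it follows that
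$$X_I\ge\beta:=4^{-m-1}6^{-D}.\tag{2.2}$$

*Step 3: smooth densities.* Fix $I$ and two different pairs $i<j$ and $k<l$. Condition on the blocks $Y_a^I$ for $a\in\{i,j,k,l\}$, and let $\zeta$ be the largest of their norms. The complementary blocks are conditionally Gaussian. Their covariance is a Schur complement, so it is still $\succeq\theta^2\mathrm{Id}$. Hence the three or four matrices $Z_a$ are conditionally Gaussian with joint covariance $\succeq(\theta/\zeta)^2\mathrm{Id}$.

The same holds for $(\Delta_{ij},\Delta_{kl})$, because the Gram matrix of the vectors $e_i-e_j$ and $e_k-e_l$ is $\succeq\mathrm{Id}$.

A Gaussian density on $\mathbb R^n$ with covariance $\succeq w^2\mathrm{Id}$ is bounded by $w^{-n}$ and is $w^{-n-1}$-Lipschitz. Moreover, $\zeta$ is bounded by the sum of the absolute values of at most $4m^2$ entries, each with $L^{m^2}$ norm at most $2m/\theta$. Thus $\|\zeta/\theta\|_{L^{m^2}}\le8m^3\theta^{-2}\le\theta^{-3}$.

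Put $B=\theta^{-3m^2}$, and note that $2D+1\le m^2$. Averaging over the conditioning shows that $\Delta_{ij}$ has a density bounded by $B$, and that $(\Delta_{ij},\Delta_{kl})$ has a $B$-Lipschitz density $f$.

*Step 4: second moment.* Since $\psi$ has integral zero and is supported in $Q$,
$$|\mathbb E\,\psi(\Delta_{ij})\psi(\Delta_{kl})|=\Big|\iint\psi(\xi)\psi(\xi')\big(f(\xi,\xi')-f(0,0)\big)\,d\xi\,d\xi'\Big|\le4Bm\delta.$$
Also, $\mathbb E\,\psi(\Delta_{ij})^2\le B/|Q_\varepsilon|$. By (2.1),
$$\mathbb EX_I^2\le Bm\delta+\frac B{M^2\varepsilon^r\delta^D}\le2Bm\delta.$$
By Markov's inequality and a union bound over $I$, the probability that (2.2) holds for some $I$ is at most $2^{m+1}\beta^{-2}Bm\delta$. We have $m2^m\beta^{-2}\le64^{m^2}\le\theta^{-m^2}$, so this probability is at most $2\theta^{2m^2}\le\theta^{m^2}$. ∎

Until the end of Proposition 2.7, the assumptions of Theorem 1.2 hold and $K=K_b$. We set
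$$\lambda=\log d,\qquad t=\lfloor d/\lambda^4\rfloor,\qquad L=\lceil m^4\lambda^6\rceil,\qquad\tau=e^{-t/m^4}.$$
For large $d$,
$$\tau\le e^{-\sqrt d},\qquad10(L+m)\le t,\qquad\log p\le10\lambda,\qquad\log N\ge\frac d{2\lambda}.\tag{2.3}$$
The last bound follows from $\binom pk\ge2^{\min(k,p-k)}$.

The next lemma supplies the nondegeneracy that Lemma 2.5 asks for. It is a quantitative relative of the general position properties studied for higher-order MDS codes [16].

**Lemma 2.6** (Four subspaces). *With probability at least $1-4p^{-d}$, the following holds. If $\Lambda_1,\dots,\Lambda_4\subset[p]$ have size $d-m$ and $|\Lambda_a\setminus\Lambda_{a'}|\ge t$ for $a\ne a'$, then*
$$\Big\|\sum_ax_a\Big\|_2\ge\tau\Big(\sum_a\|x_a\|_2^2\Big)^{1/2}\qquad\text{for all }x_a\in V_{\Lambda_a}.$$

*Proof.* Define $\mu_1=1$ and $\mu_k=(\mu_{k-1}/p)^{20d/t}$. Let $\mathcal E_k$ be the event that $\|\sum_ax_a\|_2\ge\mu_k\max_a\|x_a\|_2$ for every family of $k$ such sets and all $x_a\in V_{\Lambda_a}$. Since $\log(1/\mu_4)\le C\lambda^{13}$, we have $\mu_4\ge2\tau$, so $\mathcal E_4$ implies the conclusion.

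The event $\mathcal E_1$ always holds, and $\mathbb P\{\|\Omega\|>p\}\le p^{-d}$. It is therefore enough to prove, for $k=2,3,4$, that
$$\mathbb P\big(\{\|\Omega\|\le p\}\cap\mathcal E_{k-1}\cap\mathcal E_k^c\big)\le p^{-d}.\tag{2.4}$$

Write $\mu=\mu_{k-1}$ and $\nu=\mu_k$, so that $\nu\le\mu^2/(64p)$. On the event in (2.4) there are $x_a\in V_{\Lambda_a}$ with $\max_a\|x_a\|_2=1$ and $\|\sum_ax_a\|_2<\nu$. Every $x_a$ has norm at least $\mu/2$. Indeed, if $\|x_a\|_2<1$, the other vectors have a sum of norm at least $\mu$. A second use of $\mathcal E_{k-1}$ now shows that every proper subfamily of the $x_a$, viewed as a matrix, has $s_{\min}\ge\mu^2/4$.

For $a<k$, choose $y_a$ within $\nu$ of $x_a$ in a fixed $\nu$-net of $B^d$. Put $y_k=-\sum_{a<k}y_a$. Then $\|y_a-x_a\|_2\le4\nu$ for all $a$. Hence every proper subfamily of the $y_a$ has $s_{\min}\ge\mu^2/8$, and the rows $\omega_i$ of $\Omega$ satisfy
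$$|\langle\omega_i,y_a\rangle|\le4p\nu\qquad\text{for }i\in\Lambda_a.\tag{2.5}$$

Now fix the sets $\Lambda_a$, and fix vectors $y_a$ with this bound on $s_{\min}$. Discard the constraints in (2.5) with $a=k$ and $i\in\Lambda_1$. At least $(k-1)(d-m)+t\ge(k-1)d+t/2$ constraints remain, and those on any one row involve a proper subfamily of the $y_a$. By the bound on Gaussian densities, a row with $\ell$ constraints satisfies them with probability at most $(64p\nu/\mu^2)^\ell$.

The rows are independent. Summing over the sets and the net points bounds the probability in (2.4) by
$$p^{4d}\Big(\frac3\nu\Big)^{(k-1)d}\Big(\frac{64p\nu}{\mu^2}\Big)^{(k-1)d+t/2}\le\Big(\frac p\mu\Big)^{9d}\nu^{t/2}=\Big(\frac\mu p\Big)^d\le p^{-d}.\qquad∎$$

A single use of Lemma 2.5 fails too often to allow a union bound over $A$. We therefore reserve two collections of row blocks of $\Omega$, and obtain one independent trial for each *pair* of blocks.

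**Proposition 2.7** (Collisions for every matrix). *With probability at least $1-e^{-d}$, every $A\in\mathbb R^{m\times d}$ with $\|A\|\le1$ satisfies*
$$\kappa(A)\le\big(p^{15t}/N^2\big)^{1/r}.$$

*Proof.* Put $q=m-b$, $h=\lfloor t/L\rfloor$, $n=\lfloor t/m\rfloor$ and $\theta=\tau^3$.

*Step 1: dividing the rows.* Choose disjoint subsets $J_1,\dots,J_h,T_1,\dots,T_n$ of $[p]$ with $|J_j|=L$ and $|T_i|=q$. Let $J=\bigcup_jJ_j$. Let $P$ be the set of unused indices, so that $|P|\ge p-2t\ge d$. The spaces
$$E_j=V_{J\setminus J_j}$$
almost surely have dimension $d'=d-(h-1)L$.

Fix a maximal family $\mathcal S$ of subsets of $P$ of size $d'+L$ such that $|S\setminus S'|\ge2t$ for distinct members. Let $M=|\mathcal S|$. Each member excludes at most $p^{4t}$ sets, so
$$p^d\ge M\ge p^{-4t}\binom{|P|}{d'+L}\ge p^{-7t}N.\tag{2.6}$$
For the last step, one passes from $\binom p{d-b}$ to $\binom{|P|}{d'+L}$ by at most $3t$ unit changes of the arguments, each costing a factor of at most $p$. By (2.3), $M\ge e^{18t}=\theta^{-6m^4}$.

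*Step 2: independent variables for each trial.* Given $\Omega_J$ with $\|\Omega_J\|\le p$, we may generate the rows in $T_i$ as
$$\Omega_{T_i}=H_i+\frac1p\sum_{j=1}^hG_{ij}\Omega_{J_j}.$$
Here the $G_{ij}$ are $q\times L$ standard Gaussian matrices, and the rows of the $H_i$ have law $\mathcal N(0,\mathrm{Id}-p^{-2}\Omega_J^{\mathsf T}\Omega_J)$. Given $\Omega_J$, they are all independent of each other and of $\Omega_P$. On $E_j$ only one term of the sum survives:
$$\Omega_{T_i}x=H_ix+p^{-1}G_{ij}\Omega_{J_j}x\qquad\text{for }x\in E_j.\tag{2.7}$$

*Step 3: a good event.* Let $\mathcal G$ be the event that the rows in $J\cup P$ are in general position and that the following hold for all $i$ and $j$.

(a) The matrices $\Omega_J$, $\Omega_P$ and $H_i$ have norm at most $p$.

(b) For $S\in\mathcal S$ and $x\in E_j$, we have $\|\Omega_Sx\|_2\ge\tau\|x\|_2$.

(c) For distinct $S_1,\dots,S_4\in\mathcal S$, subsets $I_a\subset S_a$ of size $d'-m$, and $x_a\in E_j\cap V_{I_a}$,
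$$\Big\|\Omega_{J_j}\sum_ax_a\Big\|_2\ge\tau^2\Big(\sum_a\|x_a\|_2^2\Big)^{1/2}.$$

This event involves neither $A$ nor the $G_{ij}$.

Each $H_i$ is distributed as a standard Gaussian matrix times a contraction, so (a) fails with probability at most $e^{-cp^2}$. In (b), the restriction of $\Omega_S$ to $E_j$ is a $(d'+L)\times d'$ standard Gaussian matrix.

In (c), the sets $\Lambda_a=I_a\cup(J\setminus J_j)$ have size $d-m$ and satisfy $|\Lambda_a\setminus\Lambda_{a'}|\ge2t-L-m\ge t$. Lemma 2.6 thus provides one factor $\tau$. For the other, we need $\Omega_{J_j}$ to have least singular value at least $\tau$ on $\sum_aV_{\Lambda_a}$. This space has dimension at most $4m$ and is independent of $\Omega_{J_j}$.

In all, (b) and (c) require at most $2dp^{4d}\le e^{41d\lambda}$ bounds on least singular values. By Lemma 2.1, each fails with probability at most
$$(e\sqrt d\,\tau)^{L-4m+1}\le\tau^{L/2}\le e^{-d\lambda^2/4}.$$
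Hence $\mathbb P(\mathcal G^c)\le e^{-d}/2$.

*Step 4: one trial.* Fix $A$ with $\|A\|\le1$. Condition on $\Omega_J$, $\Omega_P$ and the $H_i$, and suppose that $\mathcal G$ holds. Fix $i$ and $j$.

Choose a linear map $\tilde A:E_j\to\mathbb R^m$ with $\tilde A\tilde A^*=\mathrm{Id}$ and $\ker\tilde A\subset\ker A$. Then $\|Ax\|_2\le\|\tilde Ax\|_2$ on $E_j$. For each $S\in\mathcal S$, property (b) and Lemma 2.2 give a set $I(S)\subset S$ of size $d'-m$ such that $\Omega_{I(S)}$ has least singular value at least $\tau/p$ on $\ker\tilde A$.

For $v\in\mathbb R^m$, let $w\in\ker\tilde A$ solve $\Omega_{I(S)}w=-\Omega_{I(S)}\tilde A^*v$, and define $U_Sv=\tilde A^*v+w$. This gives a linear map with
$$U_S:\mathbb R^m\to E_j\cap V_{I(S)},\qquad\tilde AU_S=\mathrm{Id},\qquad\|U_S\|\le1+p^2/\tau\le\tau^{-2}.$$
None of these choices involves any of the matrices $G_{i'j'}$. By (2.7),
$$Y_S:=\Omega_{T_i}U_S=H_iU_S+G_{ij}\big(p^{-1}\Omega_{J_j}U_S\big).$$

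The matrices $Y_S$ are jointly Gaussian. Their entries have standard deviation and absolute mean at most $p\tau^{-2}\le1/\theta$. For four distinct members of $\mathcal S$, property (c) and the bound $\|U_Sv\|_2\ge\|v\|_2$ give
$$s_{\min}\big(p^{-1}\Omega_{J_j}[U_{S_1}\ U_{S_2}\ U_{S_3}\ U_{S_4}]\big)\ge\tau^2/p\ge\theta.$$
So any four of the $Y_S$ have joint covariance $\succeq\theta^2\mathrm{Id}$.

Lemma 2.5 now applies, with $\varepsilon=(e^{18t}/M^2)^{1/r}$. With probability at least $1-\theta^{m^2}$ it yields $S\ne S'$, $v\in\ker Y_S$ and $v'\in\ker Y_{S'}$ with $\|v\|_2\ge1$ and $\|v-v'\|_2\le\varepsilon$. In this case we call the trial $(i,j)$ successful, and we put $x=U_Sv$ and $x'=U_{S'}v'$.

The vector $x$ is orthogonal to the rows in $J\setminus J_j$, $I(S)$ and $T_i$. There are $(d-d')+(d'-m)+q=d-b$ such rows, so $x\in K$. Likewise $x'\in K$. Furthermore,
$$\|A(x-x')\|_2\le\|v-v'\|_2\le\varepsilon,\qquad\|x-x'\|_2\ge p^{-1}\|\Omega_{J_j}(x-x')\|_2\ge\tau^2/p\ge\theta,$$
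where we used (c) with two of the four vectors equal to zero. A successful trial thus gives $\kappa(A)\le\varepsilon/\theta$.

*Step 5: all matrices.* Under our conditioning, the outcome of trial $(i,j)$ depends only on $G_{ij}$. The $nh$ trials are therefore independent, and for each fixed $A$,
$$\mathbb P\big(\mathcal G\cap\{\kappa(A)>\varepsilon/\theta\}\big)\le\theta^{m^2nh}=e^{-3tnh/m^2}\le\exp\Big(-\frac{cd^3}{m^7\lambda^{18}}\Big).$$

Since $1/\varepsilon\le M^2\le p^{2d}$, the set $\{\|A\|\le1\}$ has an $\varepsilon$-net in the operator norm of size at most $\exp(21md^2\lambda)$. The assumption $m\le d^{1/9}$ gives $m^8\lambda^{19}=o(d)$, so the union bound over this net costs at most $e^{-d}/2$.

With probability at least $1-e^{-d}$, then, $\kappa\le\varepsilon/\theta$ on the net, and so $\kappa(A)\le2\varepsilon/\theta$ for all $A$. Finally, (2.6) gives
$$(2\varepsilon/\theta)^r\le e^{22t}M^{-2}\le p^{15t}N^{-2}.\qquad∎$$

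For Theorem 1.3 we use a packing that is nearly as large as the number of lines in $K_1$. It rests on the robustness of Gaussian frames to erasures, due to Wang [17].

**Lemma 2.8.** *In the setting of Theorem 1.3, there is $\delta=\delta(\rho,\eta)>0$ such that, with probability at least $1-e^{-d}$, the set $K_1$ contains at least $N^{1-\eta/2}$ unit vectors at pairwise distance at least $\delta$.*

*Proof.* Let $\ell=\lceil\gamma d\rceil$. Take a maximal family of subsets of $[p]$ of size $d-1$ with $|\Lambda\setminus\Lambda'|\ge\ell$ for distinct members. It has at least $N(ep/\ell)^{-2\ell}$ members. Since $\log N\ge c_\rho d$, this is at least $N^{1-\eta/2}$ if $\gamma=\gamma(\rho,\eta)>0$ is small enough.

Choose $u=u(\rho,\eta)>0$ with $(eu\sqrt{pd}/\ell)^\ell\le16^{-p}$. Apply Lemma 2.1 and a union bound over at most $2^p$ sets of rows. With probability at least $1-8^{-p}-e^{-2p}$, every submatrix formed by at least $d-1+\ell$ rows has $s_{\min}\ge u\sqrt d$, and $\|\Omega\|\le4\sqrt p$.

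For distinct members $\Lambda,\Lambda'$ and unit vectors $x\in V_\Lambda$ and $x'\in V_{\Lambda'}$, we then have
$$u\sqrt d\le\|\Omega_{\Lambda\cup\Lambda'}x\|_2=\|\Omega_{\Lambda'}(x-x')\|_2\le4\sqrt p\,\|x-x'\|_2.\qquad∎$$

### 2.3 Implications of Collisions

We now pass from geometry to estimation. The first part of the next proposition is the two-point testing argument used in [10]. The second is its standard extension to many points.

**Proposition 2.9.** *Let $K$ be a cone and $\|A\|\le1$.*

1. *We have $R(A)\ge\sigma/(8\kappa(A))$.*
2. *If $K\cap B^d$ contains $M$ points at pairwise distance at least $\delta$, then for every real $k\in[4,M]$,*
$$R(A)\ge\frac{\delta\sigma}{72}\sqrt{\log k}\,\Big(\frac Mk\Big)^{1/m}.$$

*Proof.* Suppose that some points of $K$ are at pairwise distance at least $a$, and that every test between them errs with average probability at least $1/4$. Rounding an estimator to the nearest of these points shows that $R(A)\ge a/8$.

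For the first part, take $x\ne x'$ in $K$ and rescale both so that $\|A(x-x')\|_2=\sigma$. If $Ax=Ax'$, use an arbitrarily large scale instead. Every test errs with average probability at least $\mathbb P\{\mathcal N(0,1)>1/2\}>1/4$. Taking the supremum over pairs proves the claim.

For the second part, let $\varepsilon=3(k/M)^{1/m}$ and cover $B^m$ by at most $M/k$ balls of radius $\varepsilon$. One ball contains the images of at least $k$ of the points. Multiply these points by $\alpha=\sigma\sqrt{\log k}/(3\varepsilon)$. The corresponding laws of $y$ have pairwise Kullback–Leibler divergence at most $(2\alpha\varepsilon)^2/(2\sigma^2)\le\frac14\log k$. By Fano's inequality, every test errs with average probability at least $1-(\frac14\log k+\log2)/\log k\ge1/4$. Hence $R(A)\ge\alpha\delta/8$. ∎

**Proposition 2.10.** *Let $K$ be a union of at most $N$ subspaces, any two of which span at most $k$ dimensions. Suppose that $2\le k\le m\le d$, and put $r=m-k+1$. Then*
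$$R_m(K)\le C\sigma\sqrt d\;\frac mr\,N^{2/r}.$$

*Proof.* The set $K-K$ lies in a union of at most $N^2$ subspaces of dimension $k$. Let $G$ be an $m\times d$ standard Gaussian matrix, and put $u=r(4N^2)^{-1/r}/(e\sqrt m)$. By Lemma 2.1, with probability at least $1/2$ we have both $\kappa(G)\ge u$ and $\|G\|\le4\sqrt d$. The matrix $A=G/\|G\|$ then has $\kappa(A)\ge u/(4\sqrt d)$.

Let $\hat x$ minimize $\|y-A\hat x\|_2$ over $K$. Then $\|A(\hat x-x)\|_2\le2\|z\|_2$, so $R(A)\le2\sigma\sqrt m/\kappa(A)$. ∎

### 2.4 Putting it together

*Proof of Theorem 1.1.* There are at most $4^d$ subspaces, and each contains the constant images. Proposition 2.10 with $k=2b-1$ gives the upper bound, since $(m/r)16^{d/r}\le e^{4d/r}$.

Lemma 2.4 and Proposition 2.9(1) show that the error is infinite when $r\le0$, and at least $c\sigma e^{d/(40r)}$ otherwise. If $1\le r\le d/(40\log d)$, then $e^{d/(80r)}\ge\sqrt d$, and the lower bound follows.

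If $r>d/(40\log d)$, then $r\ge b$, so $m\le3r$. Apply Proposition 2.9(2) to the points of Lemma 2.3 with $k=\sqrt M$. This gives $R(A)\ge c\sigma\sqrt d\,e^{d/(80m)}\ge c\sigma\sqrt d\,e^{d/(240r)}$. ∎

*Proof of Theorem 1.2.* Use Propositions 2.7 and 2.9(1) for the lower bound, and Proposition 2.10 with $k=2b$ for the upper bound. With probability at least $1-e^{-d}$,
$$8^{-r}p^{-15t}N^2\le\big(R_m(K_b)/\sigma\big)^r\le(Cd)^rN^2.$$
The logarithms of $8^rp^{15t}$ and $(Cd)^r$ are at most $Cd/\lambda^3$. By (2.3), this is at most $(\log N)/\lambda$ for large $d$. ∎

*Proof of Theorem 1.3.* For the lower bound, combine Lemma 2.8 with Proposition 2.9(2), taking $k=N^{\eta/2}$ and using $\log N\ge c_\rho d$. For the upper bound, use Proposition 2.10 with $k=2$. ∎

## 3 Conclusion

We have studied how much noise the best measurement scheme must amplify in the cosparse analysis model. For both operators, the exponent is inversely proportional to the number of measurements counted from the injectivity threshold. For a Gaussian operator and few measurements, its numerator is the logarithm of the number of pairs of subspaces. The packing number of the signal set therefore understates the difficulty of recovery, and adapting the measurements to $\Omega$ does not improve the leading exponent.

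Several questions remain open. The restriction $m\le d^{1/9}$ comes from the union bound in Proposition 2.7, and it would be interesting to know whether the exponent $2$ persists up to $m=o(d/\log d)$. Our results also leave out Gaussian operators with $p-d<d/\log d$ or $p>d^{10}$. Finally, for 2D-DIF we have found the order of the exponent but not its constant.
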